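\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ov}{\overline}

\title{A short proof of well-posedness for the conservation law\\
of a re-entrant factory with space-dependent velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shang and Wang proved that a conservation law whose velocity depends on the
position and on the total mass has a unique weak solution for all bounded
nonnegative initial densities and in-fluxes. We give a short, self-contained
proof of this theorem under the same hypotheses. The primitive of the density
is a Lipschitz solution of a transport equation, and one comparison estimate
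for that equation gives both existence and uniqueness on the whole time
interval. The same estimate leads to continuous dependence on the data and to
the existence of an optimal control for demand tracking.
\end{abstract}

\noindent{\bf Keywords:}\quad Nonlocal conservation law, cumulative mass,
comparison principle, re-entrant manufacturing system.\\
{\bf 2020 Mathematics Subject Classification:}\quad 35L65, 35A02, 49J20.

\section{Introduction and main results}

The subject of this paper is the equation
\begin{equation}\label{eq}
 \rho_t+\big(\lambda(x,W(t))\,\rho\big)_x=0,\qquad
 W(t)=\int_0^1\rho(t,x)\,dx,
\end{equation}
for $0\le t\le T$ and $0\le x\le1$, together with the conditions
\begin{equation}\label{data}
 \rho(0,x)=\rho_0(x),\qquad \lambda(0,W(t))\,\rho(t,0)=u(t).
\end{equation}
Throughout, $\lambda\in C^1([0,1]\times[0,\infty))$ is positive.

The model comes from semiconductor production \cite{AMRKJ}. There $\rho$ is
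the density of parts at the stage of completion $x$. Parts return to the same
machines many times, so their speed depends on the total load $W$. The
in-flux $u$ is the control, and one wants the out-flux
$y(t)=\lambda(1,W(t))\rho(t,1)$ to follow a prescribed demand.

For $\lambda=\lambda(W)$, well-posedness with $L^1$ data is due to Coron,
Kawski and Wang \cite{CKW}. See \cite{GKLW} for networks and \cite{GK} for
measure data. Shang and Wang \cite[Theorem 3.1]{SW} treated
$\lambda=\lambda(x,W)$ with $L^\infty$ data. They obtain $W$ by a contraction
on a short time interval and define $\rho$ by different formulas on the two
sides of the characteristic through the origin. They then prove continuity in
time region by region, prove uniqueness by solving a backward dual problem,
and continue the solution step by step. Short-time contraction along
characteristics is also the basis of the later theory for more general
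nonlocal terms \cite{KP17,KPS}.

We prove the theorem of Shang and Wang in full (Theorem \ref{main} below) by
working with the cumulative mass
\begin{equation}\label{P}
 P(t,x)=\int_0^x\rho(t,z)\,dz-\int_0^tu(s)\,ds .
\end{equation}
The weak formulation says exactly that $P$ is a Lipschitz solution of
$P_t+\lambda P_x=0$ with prescribed values at $t=0$ and at $x=0$. Moreover,
$W(t)=P(t,1)-P(t,0)$. A maximum principle for $P$ therefore controls the
nonlocal term, whichever side of the boundary the characteristics come from.
It applies to arbitrary weak solutions and on all of $[0,T]$. This removes the
division into regions, the dual problem and the continuation argument. Beyond
basic real analysis, we use only Banach's fixed point theorem, Gronwall's
inequality and the differentiability of the flow of a scalar ordinary
differential equation.

The individual tools are not new. Taking $W$ as the unknown of a fixed point
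problem is the idea of \cite{SW}, which builds on \cite{CKW}. Both papers also
obtain continuity in time by approximating the data. Up to sign, $P$ is the
cumulative count of traffic theory \cite{Newell}, used for supply chains in
\cite{ADR}. Keimer and Pflug \cite{KP26} use primitives to study the local
limit of nonlocal laws on $\R$, although their well-posedness statement rests
on a short-time fixed point. See also \cite{CKP} for nonlocal transport
equations, and \cite{CL} for well-posedness in the whole space by means of
another weak distance, that of Wasserstein. Our comparison estimate is of a
kind familiar from Hamilton--Jacobi equations and is proved by Stampacchia's
truncation. The weighted norm is Bielecki's \cite{Bielecki}. The contribution
here is to reduce the whole initial-boundary value problem to that one
estimate.

Section 2 fixes the notation and Section 3 proves the main theorem, using
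three short lemmas whose proofs form the Appendix. Sections 4 and 5 are not
needed for the main theorem. They apply the method to the other two topics of
\cite{SW}, stability and optimal control.

\section{Preliminaries}

We write $L^\infty_+$ for the set of a.e.\ nonnegative functions in
$L^\infty$, and put
\[
 Q=[0,T]\times[0,1],\qquad \Gamma=\{(t,x)\in Q: t=0\text{ or }x=0\}.
\]
We take the data to be Borel functions with $0\le\rho_0,u\le B$ for some
$B>0$, and set
\[
 R(x)=\int_0^x\rho_0(z)\,dz,\qquad U(t)=\int_0^tu(s)\,ds,\qquad M=(1+T)B .
\]
Choose $c\in(0,1]$ and $L>0$ such that $\lambda\ge c$ and
$|\lambda_x|,|\lambda_W|\le L$ on $[0,1]\times[0,M]$, and let
$K=Be^{2LT}/c$.

We need the following classical fact \cite[Chapter V, Section 3]{Hartman}.
Suppose that $v$ and $v_x$ are continuous on $[0,T]\times\R$ and
$|v_x|\le L$. Then the solution $\xi(s;t,x)$ of $d\xi/ds=v(s,\xi)$,
$\xi(t)=x$, exists for all $s\in[0,T]$. Its starting point
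$\beta(t,x):=\xi(0;t,x)$ is a $C^1$ function of $(t,x)$, and
\begin{equation}\label{beta}
 \beta(0,x)=x,\qquad \beta_t=-v\beta_x,\qquad
 \beta_x=\exp\Big(-\int_0^tv_x(s,\xi(s;t,x))\,ds\Big).
\end{equation}
In particular, $e^{-LT}\le\beta_x\le e^{LT}$.

\section{Well-posedness with bounded data}

The notion of solution is that of \cite[Definition 3.1]{SW}.

\begin{defn}\label{def}
A function $\rho\in C^0([0,T];L^1(0,1))\cap L^\infty(Q)$ is a weak solution
of \eqref{eq}--\eqref{data} if
\begin{equation}\label{weak}
 \int_0^\tau\!\!\int_0^1\rho\,\big(\varphi_t+\lambda(x,W(t))\varphi_x\big)\,dx\,dt
 +\int_0^\tau u\,\varphi(t,0)\,dt+\int_0^1\rho_0\,\varphi(0,x)\,dx=0
\end{equation}
whenever $\tau\in[0,T]$ and $\varphi\in C^1([0,\tau]\times[0,1])$ vanishes on
the sides $t=\tau$ and $x=1$.
\end{defn}

It is implicit that $W(t)$ lies in the domain of $\lambda$. No sign is
imposed on $\rho$.

\begin{thm}[Shang and Wang]\label{main}
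For all $T>0$, $\rho_0\in L^\infty_+(0,1)$ and $u\in L^\infty_+(0,T)$,
problem \eqref{eq}--\eqref{data} has exactly one weak solution. It is
nonnegative a.e.\ and lies in $C^0([0,T];L^p(0,1))$ for every
$p\in[1,\infty)$.
\end{thm}

\begin{proof}
Given $v\in C^0(Q)$, consider the problem of finding a Lipschitz function $P$
on $Q$ with
\begin{equation}\label{T}
 P_t+vP_x=0\ \text{ a.e.},\qquad P(0,x)=R(x),\qquad P(t,0)=-U(t).
\end{equation}
We use two facts about it, both proved in the Appendix.

\begin{lem}\label{equiv}
Let $\rho\in C^0([0,T];L^1(0,1))\cap L^\infty(Q)$ have total mass $W\ge0$.
Then $\rho$ is a weak solution if and only if its cumulative mass \eqref{P}
is a Lipschitz solution of \eqref{T} with $v(t,x)=\lambda(x,W(t))$.
\end{lem}

\begin{lem}\label{comp}
Let $v,v_x,\ov v\in C^0(Q)$ with $v\ge0$. If $P,\ov P$ are Lipschitz on $Q$
and $P_t+vP_x=\ov P_t+\ov v\,\ov P_x=0$ a.e., then for all $(t,x)\in Q$
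\begin{equation}\label{key}
 |P-\ov P|(t,x)\le\max_\Gamma|P-\ov P|
 +\|\ov P_x\|_{L^\infty}\int_0^t\max_{0\le z\le1}|v-\ov v|(s,z)\,ds .
\end{equation}
\end{lem}

\emph{Step 1: the linear problem.} Let $W\in\Omega:=C^0([0,T];[0,M])$ and
$v(t,x)=\lambda(x,W(t))$. Extend $v(t,\cdot)$ to $\R$ by its tangent lines at
$x=0$ and $x=1$, and let $\beta$ be as in \eqref{beta}. The function
$b(t)=\beta(t,0)$ satisfies $b(0)=0$ and $b'\le-ce^{-LT}$, so it is a
diffeomorphism of $[0,T]$ onto $[b(T),0]$. We may thus regard the in-flux as
initial mass lying to the left of the origin. Define
\[
 g=\rho_0\ \text{ on }(0,1),\qquad
 g(b(t))=-\frac{u(t)}{b'(t)}\ \text{ for }0<t<T,\qquad
 g=0\ \text{ elsewhere}.
\]
Then $0\le g\le Be^{LT}/c$ and $\int_\R g=R(1)+U(T)\le M$. On $Q$ put
\begin{equation}\label{formula}
 P^W(t,x)=\int_0^{\beta(t,x)}g(z)\,dz,\qquad \rho^W=g(\beta)\,\beta_x .
\end{equation}

The function $P^W$ is Lipschitz, $P^W(0,x)=R(x)$, and
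$P^W(t,0)=\int_0^tg(b)b'\,ds=-U(t)$. Since $\beta_x>0>\beta_t$ on $Q$, the
substitution rule in each variable gives $P^W_x=\rho^W$ and
$P^W_t=g(\beta)\beta_t=-v\rho^W$ a.e. So $P^W$ solves \eqref{T} and is the
cumulative mass of $\rho^W$. By \eqref{formula},
\begin{equation}\label{bounds}
 0\le\rho^W\le K,\qquad \int_0^1\rho^W(t,x)\,dx\le\int_\R g\le M .
\end{equation}
The map $t\mapsto\beta(t,\cdot)$ is continuous into $C^1([0,1])$, so
$\rho^W\in C^0([0,T];L^1(0,1))$ by Lemma \ref{subst}. Being bounded, $\rho^W$
then lies in $C^0([0,T];L^p(0,1))$ for every $p\in[1,\infty)$.

\emph{Step 2: existence.} By \eqref{bounds}, the formula
\[
 F(W)(t)=\int_0^1\rho^W(t,x)\,dx=P^W(t,1)+U(t)
\]
defines a map $F:\Omega\to\Omega$. The set $\Omega$ is complete for the norm
$\|W\|_*=\max_te^{-2KLt}|W(t)|$. For $W,\ov W\in\Omega$, the functions $P^W$
and $P^{\ov W}$ agree on $\Gamma$, so \eqref{key} at $x=1$ gives
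\[
 |F(W)-F(\ov W)|(t)\le KL\int_0^t|W-\ov W|\,ds
 \le\tfrac12e^{2KLt}\|W-\ov W\|_* .
\]
Hence $F$ is a contraction and has a fixed point $W$. The total mass of
$\rho:=\rho^W$ is then $W$, so $\rho$ is a weak solution by Lemma
\ref{equiv}. Its sign and regularity were established in Step 1.

\emph{Step 3: uniqueness.} Let $\rho,\ov\rho$ be any two weak solutions, with
total masses $W,\ov W$ and cumulative masses $P,\ov P$. Put
$d(t)=\max_x|P-\ov P|(t,x)$, so that $|W-\ov W|\le d$. The continuous
functions $W,\ov W$ are bounded, and $\lambda$ is Lipschitz on bounded sets.
Lemmas \ref{equiv} and \ref{comp} therefore give a constant $C$ with
\[
 d(t)\le C\int_0^t|W-\ov W|\,ds\le C\int_0^td(s)\,ds .
\]
By Gronwall's inequality $d=0$, and so $\rho=P_x=\ov P_x=\ov\rho$.
\end{proof}

\begin{rem}[Hidden regularity]\label{hidden}
The flux of the solution is $v\rho=-g(\beta)\beta_t$. Applying Lemma
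\ref{subst} to the functions $\beta(\cdot,x)$ and dividing by $v$, we find
that $\rho\in C^0([0,1];L^p(0,T))$ for every $p\in[1,\infty)$. In particular
the out-flux is well defined, and
\begin{equation}\label{y}
 y(t)=-g(\beta(t,1))\,\beta_t(t,1)=-\frac{d}{dt}P(t,1),\qquad
 0\le y\le K\max_{[0,M]}\lambda(1,\cdot).
\end{equation}
\end{rem}

\section{Stability under perturbation of the data}

In this section all data take values in $[0,B]$, so that the constants of
Section 2 are common to all solutions. A bar or an index $n$ marks the objects
that belong to the corresponding data.

\begin{thm}\label{lip}
Let $\delta=\max\{\|R-\ov R\|_{C^0},\|U-\ov U\|_{C^0}\}$. Then
\[
 \tfrac12\|W-\ov W\|_{C^0([0,T])}\le\|P-\ov P\|_{C^0(Q)}\le e^{2KLT}\delta .
\]
\end{thm}

\begin{proof}
Let $d(t)=\max_x|P-\ov P|(t,x)$. Since $W(t)=P(t,1)-P(t,0)$, we have
$|W-\ov W|\le2d$. Thus \eqref{key} gives
$d(t)\le\delta+2KL\int_0^td(s)\,ds$, and Gronwall's inequality applies.
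\end{proof}

\begin{thm}\label{strong}
Let $p\in[1,\infty)$. If $\rho_0^n\to\rho_0$ in $L^p(0,1)$ and $u^n\to u$ in
$L^p(0,T)$, then $\rho^n\to\rho$ in $C^0([0,T];L^p(0,1))$ and $y^n\to y$ in
$L^p(0,T)$.
\end{thm}

\begin{proof}
All the functions are uniformly bounded, so we may take $p=1$. By Theorem
\ref{lip}, $W^n\to W$ uniformly. Hence $v^n\to v$ and $v^n_x\to v_x$ locally
uniformly. By Gronwall's inequality the same holds for $\xi^n\to\xi$, and
\eqref{beta} shows that $\beta^n\to\beta$ in $C^1(Q)$.

Next, $g^n\to g$ in $L^1(\R)$. On $(0,\infty)$ this is a hypothesis. To the
left of $b^n(T)$ we have $g^n=0$, and the integral of $g$ there tends to zero
because $b^n(T)\to b(T)$. On the remaining interval, Lemma \ref{subst} gives
\[
 \int_{b^n(T)}^0|g^n-g|\,dz=\int_0^T|u^n+g(b^n)(b^n)'|\,dt
 \longrightarrow\int_0^T|u+g(b)b'|\,dt=0 .
\]

Now \eqref{formula} and Lemma \ref{subst} give
$\rho^n(t_n,\cdot)\to\rho(t,\cdot)$ in $L^1(0,1)$ whenever $t_n\to t$. Since
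$[0,T]$ is compact, the convergence is uniform in time. In the same way,
\eqref{y} gives $y^n\to y$ in $L^1(0,T)$.
\end{proof}

\begin{rem}
In \cite[Theorems 4.1 and 4.2]{SW} the modulus of continuity is written as
depending on the data only through their $L^\infty$ bound. The proofs there,
like ours, let it depend on $(\rho_0,u)$ itself. For the density this cannot
be avoided. Take $\lambda=1/(1+W)$, $T=\frac12$ and $u=\ov u=0$. For even
$n\ge2$, let
\[
 \rho_0=(1+\sin2\pi nx)\mathbf 1_{[0,1/2]},\qquad
 \ov\rho_0=(1+\varepsilon_n)\rho_0,\qquad
 \frac1{3+\varepsilon_n}=\frac13-\frac1{2n}.
\]
No mass leaves before time $T$, and the two profiles are translated by
$\frac13$ and $\frac13-\frac1{2n}$. Thus
$\|\rho_0-\ov\rho_0\|_{L^\infty}\to0$, while
$\|\rho(T,\cdot)-\ov\rho(T,\cdot)\|_{L^1}\to2/\pi$.
\end{rem}

\section{Optimal demand tracking in $L^p$}

Fix $\rho_0\in L^\infty_+(0,1)$, a demand $y_d\in L^\infty(0,T)$ and
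$p\in[1,\infty)$. With $y$ the out-flux produced by $u$, let
\[
 J_p(u)=\|u\|_{L^\infty(0,T)}^2+\|y-y_d\|_{L^p(0,T)}^2 .
\]
The following result is \cite[Theorem 5.1]{SW}.

\begin{thm}
The functional $J_p$ has a minimizer in $L^\infty_+(0,T)$.
\end{thm}

\begin{proof}
A minimizing sequence $u^n$ is bounded in $L^\infty$, so we may assume that
$0\le\rho_0,u^n\le B$ and that $u^n$ converges weakly-$*$ to some $u$ with
$0\le u\le B$. The primitives $U^n$ are uniformly Lipschitz and converge
pointwise to $U$, hence uniformly. By Theorem \ref{lip},
$P^n(\cdot,1)\to P(\cdot,1)$ uniformly. By \eqref{y}, the $y^n$ are uniformly
bounded and converge to $y$ as distributions, hence weakly in $L^p(0,T)$.
Lower semicontinuity of the two norms gives $J_p(u)\le\liminf J_p(u^n)$.
\end{proof}

\appendix
\section{Appendix}

\subsection{A basic lemma}

\begin{lem}\label{subst}
Let $I$ be a compact interval. Suppose that $\phi_n\to\phi$ in $C^1(I)$, that
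$\phi_n'$ and $\phi'$ never vanish, and that $g_n\to g$ in $L^1(\R)$. Then
$g_n(\phi_n)\phi_n'\to g(\phi)\phi'$ in $L^1(I)$.
\end{lem}

\begin{proof}
Let $h$ be continuous with compact support. By substitution, the $L^1(I)$
distance in question is at most
\[
 \|g_n-h\|_{L^1(\R)}+\|h(\phi_n)\phi_n'-h(\phi)\phi'\|_{L^1(I)}
 +\|h-g\|_{L^1(\R)} .
\]
This tends to $2\|g-h\|_{L^1(\R)}$, which can be made arbitrarily small.
\end{proof}

\subsection{Proof of Lemma \ref{equiv}}

The function $P$ in \eqref{P} is continuous on $Q$, with $P_x=\rho$ and
$P(t,0)=-U(t)$. The defect in the mass balance on $[0,t]\times[0,x]$ is
\[
 A(t,x)=\int_0^x\rho(t,z)\,dz+\int_0^t(v\rho)(s,x)\,ds-U(t)-R(x).
\]
We show that each of the two properties in the lemma is equivalent to $A=0$
a.e.

If $P$ solves \eqref{T}, then integrating $P_t=-v\rho$ in time gives $A=0$
a.e. Conversely, let $A=0$ a.e. Then $P_t=-v\rho$ as distributions, so $P$
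has a bounded gradient and is Lipschitz. For a.e.\ $x$ the function
$A(\cdot,x)$ is continuous and so vanishes identically. Taking $t=0$ gives
$P(0,\cdot)=R$, and \eqref{T} holds.

Now let $\varphi$ be a smooth test function as in Definition \ref{def}, and
multiply $A$ by $\varphi_{tx}$. Integrate the first term of $A$ by parts in
$x$, the second in $t$, and the last two in both variables. This produces the
four terms of \eqref{weak} in order:
\[
 -\int_0^\tau\!\!\int_0^1A\varphi_{tx}
 =\int_0^\tau\!\!\int_0^1(\rho\varphi_t+v\rho\varphi_x)
 +\int_0^\tau u\,\varphi(t,0)\,dt+\int_0^1\rho_0\,\varphi(0,x)\,dx .
\]
Every smooth $\psi$ on $Q$ equals $\varphi_{tx}$ for the test function
$\varphi(t,x)=\int_t^T\!\int_x^1\psi$, with $\tau=T$. So a weak solution has
$A=0$ a.e. Conversely, if $A=0$ a.e., then \eqref{weak} holds for smooth test
functions. These are dense among all test functions: if polynomials $q_n$
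tend to $\varphi$ in $C^1$, then so do the test functions
$q_n(t,x)-q_n(\tau,x)-q_n(t,1)+q_n(\tau,1)$. \qed

\subsection{Proof of Lemma \ref{comp}}

Let $H(t)$ be the right-hand side of \eqref{key} and let $D=P-\ov P$. Then
\[
 |D_t+vD_x|=|(\ov v-v)\ov P_x|\le H'(t)\quad\text{a.e.}
\]
The Lipschitz function $E=\max\{|D|-H,0\}$ vanishes on $\Gamma$ and satisfies
$E_t+vE_x\le0$ a.e. Indeed, where $E>0$ this follows from the last display,
and at a.e.\ point where $E=0$ the gradient of $E$ vanishes. Integrate over
$[0,t]\times[0,1]$. Since $E=0$ on $\Gamma$ and $vE\ge0$ at $x=1$,
\[
 \int_0^1E(t,x)\,dx\le-\int_0^t\!\!\int_0^1vE_x\,dx\,ds
 \le\|v_x\|_{C^0(Q)}\int_0^t\!\!\int_0^1E\,dx\,ds .
\]
Gronwall's inequality gives $E=0$, which is \eqref{key}. \qed

\end{document}
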